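\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newcommand{\Der}{{\mathrm{Der}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Lie}{{\mathrm{Lie}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\PGSp}{{\mathrm{PGSp}}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbO}{{\mathbb O}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\rE}{{\mathrm E}}
\newcommand{\rF}{{\mathrm F}}
\newcommand{\rG}{{\mathrm G}}
\newcommand{\frake}{{\mathfrak e}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakh}{{\mathfrak h}}
\newcommand{\frakk}{{\mathfrak k}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\fraksl}{{\mathfrak{sl}}}
\newcommand{\fraksu}{{\mathfrak{su}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\tG}{{\widetilde G}}
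\newcommand{\tH}{{\widetilde H}}
\newcommand{\tL}{{\widetilde L}}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}

\begin{document}

\title[The variety of exceptional dual pairs]{Rational points on the variety of exceptional dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frakg$ be a form of $\rF_4$ or $\rE_n$ over a number field. Loke and Savin proved that $\frakg$ comes from the Tits construction and that, in type $\rE_n$, the rational forms of the associated dual pair in $\frakg$ are governed by the real places. We give a short proof of their theorem. It uses the fact that, in type $\rE_n$, the variety of dual pairs is a quotient of one simply connected group by another.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an octonion algebra $\bbO$ and a central simple cubic Jordan algebra $\calJ$ over a field $k$ of characteristic 0. A subscript $0$ will indicate the elements of trace zero. The construction of Tits \cite{T} turns
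\[
\frakg=\frakg(\bbO,\calJ)=\frakh\oplus\frakh^\perp,\qquad
\frakh=\Der(\bbO)\oplus\Der(\calJ),\qquad
\frakh^\perp=\bbO_0\otimes\calJ_0
\]
into a simple Lie algebra. Its type is $\rF_4$, $\rE_6$, $\rE_7$ or $\rE_8$ according as $\dim\calJ$ is $6$, $9$, $15$ or $27$. As in \cite{LS}, we call $(\frakh,\frakg)$ a Tits pair. Put $A=\Aut(\frakg)$, and write $B$ for the normalizer of $\frakh$ in $A$. Then $B\cong\Aut(\frakh)$ by Lemma \ref{L:B} below, so the map
\[
\gamma: H^1(k,B)\longrightarrow H^1(k,A)
\]
takes forms of $\frakh$ to forms of $\frakg$. The following is the main theorem of Loke and Savin \cite{LS}.

\begin{thm}\label{main}
Suppose that $k$ is a number field, and put $k_\infty=k\otimes\bbR=\prod_{v\mid\infty}k_v$.
\begin{enumerate}[(i)]
\item The map $\gamma$ is surjective.
\item If $\frakg$ is not of type $\rF_4$ then, for every $[\frakg']\in H^1(k,A)$, localization maps $\gamma^{-1}([\frakg'])$ bijectively onto the fiber of $H^1(k_\infty,B)\to H^1(k_\infty,A)$ over $[\frakg'\otimes\bbR]$. In particular, $\gamma$ has finite fibers.
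\item If $\frakg$ is not of type $\rF_4$ and $v$ is a finite place, then all classes in one fiber of $\gamma$ have the same image in $H^1(k_v,B)$.
\end{enumerate}
\end{thm}

The proof in \cite{LS} compares the cohomology of $B$ and $A$ with that of their identity components. This requires quasi-split pairs, Tits algebras, and a criterion for a Lie algebra of type $\rE_6$ in a Tits pair to have a rational outer automorphism. The identity components are then compared at every place, and the results are glued by the Hasse principle for adjoint groups and a theorem of Kottwitz \cite{Kz}.

We need none of these steps. A fiber of $\gamma$ is the set of $A(k)$-orbits on the $k$-points of $X=A/B$. In type $\rE_n$ we have $X=\tG/\tH$, where both groups are connected and simply connected. So the Hasse principle for simply connected groups computes the $\tG(k)$-orbits at once. To pass to $A(k)$-orbits we need outer automorphisms only at the archimedean places, where $x\mapsto-x^\top$ supplies them. For surjectivity, two twists move a given cocycle into $\tG$, and the same Hasse principle applies.

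\subsection{Earlier work}
The variety $X$ and the inclusion of simply connected groups both appear in \cite{LS}. The inclusion is stated there without proof, and we deduce it from a minuscule cocharacter. The Schur lemma argument in Lemma \ref{L:B} is from \cite{LS}. So is the use of traces of Cartan involutions in Section \ref{S:real}, where the resulting table goes back to Jacobson \cite{Ja}. We give both arguments in full. Applying the Hasse principle to a group and a stabilizer simultaneously is a standard method; see Borovoi's work \cite{Bo} and his appendix to \cite{GO}. Constructions of the Lie algebras of types $\rE_6$ and $\rE_7$ over number fields were obtained earlier by Ferrar \cite{F1,F2}. Our proof does not quote any result of \cite{LS,Bo,GO,F1,F2}.

\section{Preliminaries}

\subsection{Galois cohomology}\label{S:coh}
Let $M$ be a closed subgroup of a linear algebraic group $L$ over a field $F$ of characteristic 0, and let $Y=L/M$. We use three formal facts, from \cite[I.5.3, I.5.4, I.5.7]{Se}.
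\begin{enumerate}[(a)]
\item The set $L(F)\backslash Y(F)$ is in bijection with the kernel of $H^1(F,M)\to H^1(F,L)$, compatibly with extensions of $F$.
\item The class of an $L$-valued cocycle $\xi$ comes from $H^1(F,M)$ if and only if the twist of $Y$ by $\xi$ has an $F$-point.
\item For an $L$-valued cocycle $\eta$, the map $\xi\mapsto\xi\eta^{-1}$ identifies $H^1(F,L)$ with the $H^1$ of the twist of $L$ by $\eta$. If $L=\tL/Z$ with $Z$ central, then the coboundary maps $\delta$ to $H^2(F,Z)$ satisfy $\delta(\xi\eta^{-1})=\delta(\xi)-\delta(\eta)$.
\end{enumerate}

\subsection{Number fields}
Let $L$ be a connected semisimple group over a number field $k$, and let $\tL\to L$ be its simply connected cover, with kernel $Z$. Our arithmetic input is the following, from \cite[Theorems 6.4, 6.6, 6.20 and Proposition 6.17]{PR}.
\begin{enumerate}
\item[(K)] $H^1(k_v,\tL)=1$ for every finite place $v$ (Kneser).
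\item[(H)] The map $H^1(k,\tL)\to H^1(k_\infty,\tL)$ is bijective (Kneser, Harder, Chernousov). The map $H^1(k,L)\to H^1(k_\infty,L)$ is surjective.
\item[(D)] The map $\delta:H^1(k,L)\to H^2(k,Z)$ is surjective.
\end{enumerate}
We use (D) only for forms of $\rG_2\times\PGL_3$ and $\rG_2\times\PGSp_6$. There it amounts to the equality of index and exponent in the Brauer group of a number field, together with Albert's criteria for the existence of involutions.

\begin{lemma}\label{L:approx}
Assume that $|Z|\le 3$. Then every element of $L(k_\infty)$ is the product of an element of $L(k)$ and the image of an element of $\tL(k_\infty)$.
\end{lemma}

\begin{proof}
The map $H^1(k,Z)\to H^1(k_\infty,Z)$ is onto. Indeed, its target is trivial if $|Z|$ is odd, and for $Z=\mu_2$ this says that $k^\times$ has elements with arbitrary signs. Let $u\in L(k_\infty)$, and lift its coboundary to $z\in H^1(k,Z)$. The image of $z$ in $H^1(k,\tL)$ is trivial over $k_\infty$, hence trivial by (H). So $z$ is the coboundary of some $g\in L(k)$, and $g^{-1}u$ lifts to $\tL(k_\infty)$.
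\end{proof}

\subsection{Jordan algebras}\label{S:Jordan}
We recall some classical facts; see \cite{Ja,BoI}. Over an algebraically closed field, $\calJ$ is the algebra $\calH_3(\calC)$ of hermitian $3\times3$ matrices over the composition algebra $\calC$ of dimension $d=1,2,4$ or $8$. The group $\Aut(\calJ)$ is, respectively,
\[
\PGL_2,\qquad \PGL_3\rtimes\bbZ/2\bbZ,\qquad \PGSp_6,\qquad \rF_4,
\]
and $\Aut(\bbO)=\rG_2$. Each of these is also the full automorphism group of its Lie algebra. Thus $\Aut(\frakh)=\Aut(\bbO)\times\Aut(\calJ)$.

If $d=2$ then $\calJ=\End(V)$ with $\dim V=3$. If $d=4$ then $\calJ$ consists of the self-adjoint operators on a symplectic space $V$ of dimension $6$. In both cases $\calJ$ and $\Der(\calJ)$ are submodules of $\End(V)$ for the identity component of $\Aut(\calJ)$.

\section{Tits construction}

\subsection{}
Let $G$ and $H$ be the identity components of $A$ and $B$. Let $\tG\to G$ be the simply connected cover and $Z$ its kernel. We write $\tH$ for the inverse image of $H$ in $\tG$.

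\begin{lemma}\label{L:B}
We have $B=\Aut(\bbO)\times\Aut(\calJ)=\Aut(\frakh)$, and the map $B/H\to A/G$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. The Tits construction is functorial, so $\Aut(\bbO)\times\Aut(\calJ)$ is a subgroup of $B$, and it maps isomorphically onto $\Aut(\frakh)$. For the first claim it remains to see that an element $\varphi\in A$ which fixes $\frakh$ pointwise is trivial. The $\frakh$-module $\frakh^\perp$ is irreducible, and no other constituent of $\frakg$ has its dimension. So $\varphi$ acts on it by a scalar $t\neq0$. The $\frakh^\perp$-component of $[x\otimes u,y\otimes w]$ is a fixed nonzero multiple of $(xy-yx)\otimes(u\cdot w)_0$, where $(u\cdot w)_0$ is the trace zero part of $u\cdot w$. This is not identically zero. Hence $t^2=t$ and $\varphi=1$.

The groups $B/H$ and $A/G$ are trivial except in type $\rE_6$, where both have order 2. In that case let $c\in B$ be the transposition of $\calJ=\mathrm{M}_3(k)$. Its fixed subalgebra in $\frakg$ is $\frakg(\bbO,\calH_3(k))$, which has rank 4. An inner involution fixes a Cartan subalgebra of $\frakg$, of dimension 6. So $c\notin G$.
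\end{proof}

\begin{prop}\label{P:sc}
The group $\tG$ acts transitively on $X=A/B$, and $X=\tG/\tH$. The group $\tH$ is connected and semisimple. In type $\rE_n$ it is simply connected.
\end{prop}

\begin{proof}
Again we may assume that $k$ is algebraically closed. Lemma \ref{L:B} gives $A=GB$ and $G\cap B=H$, whence the first statement. In types $\rF_4$ and $\rE_8$ we have $\tH=H$, which is $\rG_2\times\PGL_2$ and $\rG_2\times\rF_4$ respectively.

In types $\rE_6$ and $\rE_7$, write $V=V'\oplus V''$ with nonzero summands, taking them Lagrangian in type $\rE_7$. Let $\lambda$ be the cocharacter of $H$ obtained by letting $t$ act as $t$ on $V'$ and as $1$ on $V''$. It is nontrivial. Its weights on $\End(V)$, and hence on $\frakg$, lie in $\{0,\pm1\}$.

We claim that $\lambda$ does not lift to $\tG$. Otherwise it is a sum of coroots of a maximal torus of $G$, say $\lambda=\alpha_1^\vee+\dots+\alpha_m^\vee$ with $m\geq1$ minimal. If $\langle\alpha_1,\alpha_i^\vee\rangle<0$ then $\alpha_1^\vee+\alpha_i^\vee$ is a coroot or zero, which contradicts minimality. So the weight $\langle\alpha_1,\lambda\rangle$ is at least $2$. This is impossible, and the claim follows.

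Thus the covering $\tH\to H$ does not split. Its degree $|Z|$ is a prime, namely $3$ or $2$, so $\tH$ is connected. This prime is also the order of the fundamental group of $H$. Hence $\tH$ is simply connected.
\end{proof}

\subsection{}\label{S:twist}
By Lemma \ref{L:B}, twisting $(\frakh,\frakg)$ by a $B$-valued cocycle amounts to twisting $\bbO$ and $\calJ$. So every form of a Tits pair is a Tits pair. The sets $H^1(k,B)$ and $H^1(k,A)$ consist of the isomorphism classes of forms of $(\frakh,\frakg)$ and of $\frakg$, and $\gamma$ forgets the subalgebra. In proving Theorem~\ref{main}, we are therefore free to replace $(\frakh,\frakg)$ by any of its forms.

For an extension $F$ of $k$, the points of $X(F)$ are the subalgebras $\frakh'\subseteq\frakg\otimes F$ such that $(\frakh',\frakg\otimes F)$ is a form of $(\frakh,\frakg)$. If an $A$-valued cocycle twists $\frakg$ into $\frakg'$, then it twists $X$ into the variety of such subalgebras of $\frakg'$.

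\section{Real Lie algebras}\label{S:real}

\subsection{Cartan's list}
A real form of $\rF_4$ or $\rE_n$, with Cartan decomposition $\frakk\oplus\frakp$, is determined by its type and by the trace $\dim\frakk-\dim\frakp$ of its Cartan involution. The possible traces are as follows \cite[Chapter X, \S6]{He}:
\begin{equation}\label{Cartan}
\begin{array}{ll}
\rF_4:\ 52,\ 20,\ -4; \qquad & \rE_6:\ 78,\ 26,\ 14,\ -2,\ -6;\\
\rE_7:\ 133,\ 25,\ 5,\ -7; \qquad & \rE_8:\ 248,\ 24,\ -8.
\end{array}
\end{equation}

\begin{prop}\label{P:real}
Let $(\frakh,\frakg)$ be a complex Tits pair. Every real form of $\frakg$ belongs to a real form of $(\frakh,\frakg)$.
\end{prop}

\begin{proof}
Write $\calJ=\calH_3(\calC)$. For $d\geq2$, let $c$ be an automorphism of $\calC$ which is $1$ on a composition subalgebra of dimension $d/2$ and $-1$ on its orthogonal complement. It acts on $\calJ$ entrywise. Let $a$ be an automorphism of $\bbO$ of the same kind, and let $b\in\Aut(\calJ)$ be conjugation by $\mathrm{diag}(1,1,-1)$. These are commuting involutions in $B(\bbC)$.

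Put $\frakm(\calC)=\Der(\calC)\oplus\calC_0^{\oplus2}$. It has dimension $0,2,9,28$ for $d=1,2,4,8$. The involution $c$ has trace $0$ on $\calC$ and $-1$ on $\calC_0$. For $d=2,4,8$ we have, respectively, $\Der(\calC)=0$, $\Der(\calC)\cong\calC_0$ and $\Der(\calC)\oplus\calC_0\cong\wedge^2\calC_0$. So $c$ has trace $-2,-3,-4$ on $\frakm(\calC)$. Likewise $a$ has trace $0$ on $\bbO$ and $-4$ on $\frakm(\bbO)$.

The algebra $\Der(\calJ)$ is the direct sum of $\Der(\calC)$, acting entrywise, and the traceless skew-hermitian matrices, acting by commutators \cite[Section 4]{BS}. Reading off matrix entries, we get $\Der(\calJ)\cong\frakm(\calC)\oplus\calC^{\oplus3}$ and $\calJ_0\cong\bbC^2\oplus\calC^{\oplus3}$. Therefore
\[
\frakg\cong\frakm(\bbO)\oplus\frakm(\calC)\oplus(\bbO\otimes\calC)^{\oplus3}.
\]
Here $a$ and $c$ act naturally, while $b$ is $-1$ on two copies of $\bbO\otimes\calC$ and $1$ elsewhere. The traces on $\frakg$ are thus given by the following table.
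\[
\begin{array}{|c||c|c|c|c|c|}
\hline
\theta & 1 & b & a & c & ac\\
\hline
\rF_4 & 52 & 20 & -4 & & \\
\rE_6 & 78 & 14 & -2 & 26 & -6\\
\rE_7 & 133 & 5 & 5 & 25 & -7\\
\rE_8 & 248 & -8 & 24 & 24 & -8\\
\hline
\end{array}
\]

Choose a maximal compact subgroup $U$ of $B(\bbC)$ containing these involutions, and a maximal compact subgroup $U'\supseteq U$ of $A(\bbC)$. Let $\tau$ be the conjugation of $\frakg$ with respect to the compact form $\Lie(U')$. It commutes with $U$, and it preserves $\frakh=\Lie(U)\otimes\bbC$. So for each $\theta$ in the table, the fixed points of $\tau\theta$ give a real form of $(\frakh,\frakg)$ with Cartan involution $\theta$. Every value in \eqref{Cartan} occurs in the corresponding row of the table.
\end{proof}

\begin{lemma}\label{L:comp}
For a Tits pair over $F=\bbR$ or $\bbC$, we have $A(F)=G(F)B(F)$.
\end{lemma}

\begin{proof}
Only type $\rE_6$ is in question. Then $\Der(\calJ)$ is one of $\fraksl_3(F)$, $\fraksu(3)$ and $\fraksu(2,1)$, where we take the hermitian forms to be diagonal with entries $\pm1$. Each has the outer automorphism $x\mapsto-x^\top$. By Lemma \ref{L:B}, this gives an element of $B(F)$ outside $G$.
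\end{proof}

\section{Rational forms over number fields}

From now on $k$ is a number field.

\subsection{Surjectivity}
Let $\frakg'$ be a form of $\frakg$. We first change the pair $(\frakh,\frakg)$, as allowed by Section \ref{S:twist}, so that $\frakg'$ is defined by a cocycle with values in $\tG$.

Start with $\bbO$ and $\calJ$ split, and let $\xi$ be an $A$-valued cocycle defining $\frakg'$. In type $\rE_6$ the transposition $c\in B(k)$ splits the map $A\to A/G$. So the image of $\xi$ in $A/G$ lifts to a cocycle $\chi$ with values in $\{1,c\}\subseteq B$. Twist the pair by $\chi$ and replace $\xi$ by $\xi\chi^{-1}$. In every type, $\xi$ now takes values in $G$.

If $Z\neq1$, then $\tH\to H$ is the simply connected cover by Proposition \ref{P:sc}, and its kernel is $Z$. By (D), there is an $H$-valued cocycle $\eta$ with $\delta(\eta)=\delta(\xi)$. Twist the pair by $\eta$ and replace $\xi$ by $\xi\eta^{-1}$. Then $\delta(\xi)=0$ by \ref{S:coh}(c). In every type, $[\frakg']$ is now the image of a class $\tilde\xi\in H^1(k,\tG)$.

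By Proposition \ref{P:real}, the twist of $X=\tG/\tH$ by $\tilde\xi$ has a point over each archimedean completion of $k$. By \ref{S:coh}(b), the localization of $\tilde\xi$ in $H^1(k_\infty,\tG)$ comes from a class in $H^1(k_\infty,\tH)$. By (H), that class is the localization of some $\zeta\in H^1(k,\tH)$. The image of $\zeta$ in $H^1(k,\tG)$ agrees with $\tilde\xi$ over $k_\infty$, so it equals $\tilde\xi$, again by (H). Hence $\gamma$ takes the image of $\zeta$ in $H^1(k,B)$ to $[\frakg']$. This proves (i).

\subsection{Fibers}
Assume that the type is $\rE_n$, so that both $\tG$ and $\tH$ are simply connected. By (i) we may take $\frakg'=\frakg$. By \ref{S:coh}(a), the fiber over $[\frakg\otimes F]$ is $A(F)\backslash X(F)$, for $F=k$ or $k_v$.

If $v$ is finite then $H^1(k_v,\tH)=1$ by (K). So $\tG(k_v)$, and a fortiori $A(k_v)$, is transitive on $X(k_v)$. This proves (iii).

For (ii) we must show that the bottom arrow in the following diagram is bijective.
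\[
\xymatrix{
\tG(k)\backslash X(k)\ar[r]\ar@{->>}[d] & \tG(k_\infty)\backslash X(k_\infty)\ar@{->>}[d]\\
A(k)\backslash X(k)\ar[r] & A(k_\infty)\backslash X(k_\infty)}
\]
By \ref{S:coh}(a), the top arrow is the localization map on the kernel of $H^1(k,\tH)\to H^1(k,\tG)$. It is bijective, by (H) for $\tH$ and for $\tG$. Hence the bottom arrow is surjective.

Suppose that $x,y\in X(k)$ and that $y=ux$ with $u\in A(k_\infty)$. Apply Lemma~\ref{L:comp} to the Tits pair defined by $x$. It shows that, after multiplying $u$ by an element fixing $x$, we may assume $u\in G(k_\infty)$. By Lemma \ref{L:approx}, there is $g\in G(k)$ such that $g^{-1}y\in\tG(k_\infty)x$. The top arrow is injective, so $g^{-1}y\in\tG(k)x$. Thus $y\in A(k)x$, and the bottom arrow is injective.

Finally, $H^1(k_\infty,B)$ is finite, because $\frakh$ has finitely many real forms. This completes the proof of Theorem \ref{main}. \qed

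\subsection{}
The table in Section \ref{S:real} also gives the size of the fibers in type $\rE_n$. The six real forms of $\frakh$ have the Cartan involutions $1,b,c,a,ab,ac$, and $ab$ has the same trace on $\frakg$ as $a$. Therefore $\gamma^{-1}([\frakg'])$ has $2^r3^s$ elements. Here $r$ counts the real places at which $\frakg'$ is $\frake_{6(2)}$ or $\frake_{8(8)}$, and $s$ counts those at which it is $\frake_{7(-5)}$ or $\frake_{8(-24)}$. This agrees with Table 2 of \cite{LS}.

\end{document}
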